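\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Linf}{\mathrm{L}_\infty}
\newcommand{\cLinf}{\mathrm{cL}_\infty}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ger}{\mathrm{Ger}}
\newcommand{\Grav}{\mathrm{Grav}}
\newcommand{\Twist}{\mathrm{Twist}_\infty}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\Mult}{(\Linf\downarrow\Op)}
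\newcommand{\cMult}{(\cLinf\downarrow\Op)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\loc}{[\mathcal{W}^{-1}]}

\title{Operadic twisting as descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplante-Anfossi, Petr and Shende identified the coalgebras of Willwacher's twisting comonad $\Tw$ with operads under the curved homotopy Lie operad that carry a splitting of a special kind. We show that up to homotopy no splitting is needed: derived base change along $\cLinf\to\Linf$ is comonadic, with comonad $\Tw$. Every homotopy coherent $\Tw$-coalgebra can be made strict. When there is a minimal model with nonzero bracket, the strict structure can be put on that model, with no Koszul hypothesis.

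We also characterize the homotopy fixed points of $\Tw$ and compute the homology of the twisted gravity operad, which is a counterexample to a previously proposed criterion.
\end{abstract}

\maketitle

\section{Introduction}

An element $\alpha$ of an $\Linf$ algebra $(A,d)$ deforms the brackets of $A$ to
\[
\ell_n^\alpha:=\sum_{k\ge0}\frac1{k!}\,\ell_{k+n}(\alpha^k,-,\dots,-).
\]
The result is in general curved. When $\alpha$ solves the Maurer--Cartan equation the curvature disappears, and one obtains an $\Linf$ structure on $(A,d+\ell_1^\alpha)$.

Willwacher's comonad $\Tw$ on the category $\Mult$ organizes the same procedure for algebras over an operad $\Linf\to\rP$ \cite{Wil,DW,DSV}. A section of the counit $\Tw(\rP)\to\rP$ is a rule for twisting $\rP$-algebras. It is a $\Tw$-coalgebra structure when twisting by $\alpha$ and then by $\beta$ agrees with twisting by $\alpha+\beta$.

Laplante-Anfossi, Petr and Shende described these coalgebras by means of the curved homotopy Lie operad $\cLinf$. They use the following category. Here $[x]$ is the free operad on $x$, the symbol $\vee$ is the coproduct, and $\ad_m$ is the inner derivation defined by a unary operation~$m$.

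\begin{definition}[{\cite[Def.~1.4]{LPS}}]\label{def:twist}
An object of $\Twist$ is an operad $\cLinf\to\rQ$ with a graded suboperad $\rQ_{0,0}$ for which
\begin{enumerate}
\item $\rQ=\rQ_{0,0}\vee[\ell_0]\vee[\ell_1]$ as graded operads;
\item $\ell_n\in\rQ_{0,0}$ for $n\ge2$;
\item on $\rQ_{0,0}$, the values of $d+\ad_{\ell_1}$ involve no $\ell_1$ and at most one $\ell_0$.
\end{enumerate}
Morphisms are maps under $\cLinf$ which preserve the suboperads.
\end{definition}

Their main theorem \cite[Thm.~1.5]{LPS} says that the functor $\Twist\to\Mult$ which takes $\rQ$ to $\rQ_{0,0}\cong\rQ/(\ell_0,\ell_1)$ is comonadic, with comonad $\Tw$. This is a statement about operads up to isomorphism, and the property of being a $\Tw$-coalgebra is not preserved by quasi-isomorphisms (Section~\ref{sec:model}). In the applications of $\Tw$, however, operads matter only up to quasi-isomorphism. Our purpose is to prove the homotopy invariant form of the theorem. In that form, the suboperad $\rQ_{0,0}$ and all three conditions on it disappear.

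\subsection*{The comonad $\Tw$ as descent}

The projection $\pi:\cLinf\to\Linf$ gives an adjunction $\pi_!\dashv\pi^!$, where $\pi_!\rQ=\rQ/(\ell_0,\ell_1)$ and $\pi^!$ is restriction. The formula which defines $\Tw$ makes sense for every operad $\rQ$ under $\cLinf$: one adjoins a Maurer--Cartan element $\alpha$ and twists the differential by $\ell_1^\alpha$. We call the result $\calT(\rQ)$; see Section~\ref{sec:T}. It is an operad under $\Linf$, and $\calT\pi^!=\Tw$.

A morphism $f$ of $\cMult$ will be called a \emph{weak equivalence} if $\calT(f)$ is a quasi-isomorphism. Weak equivalences in $\Mult$ are the quasi-isomorphisms, and those in $\Twist$ are the maps inducing quasi-isomorphisms on $\rQ_{0,0}$. We write $(-)\loc$ for the $\infty$-category obtained by inverting weak equivalences.

\begin{theorem}\label{thm:main}
The categories $\Twist$ and $\cMult$ have model structures with these weak equivalences, in which the fibrations are the surjections. Moreover:
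\begin{enumerate}
\item The functor $\Twist\to\cMult$ which forgets $\rQ_{0,0}$ is a left Quillen equivalence.
\item The functor $\pi_!$ is left Quillen, and its derived functor is $\calT$. This functor
\[
\mathbb{L}\pi_!:\cMult\loc\longrightarrow\Mult\loc
\]
is comonadic, with comonad $\Tw$. It is also monadic.
\end{enumerate}
In particular there are equivalences of $\infty$-categories
\[
\Twist\loc\;\simeq\;\cMult\loc\;\simeq\;\mathrm{coAlg}_{\Tw}\big(\Mult\loc\big).
\]
The same holds for nonsymmetric operads, with $\mathrm{A}_\infty$ and $\mathrm{cA}_\infty$ in place of $\Linf$ and $\cLinf$.
\end{theorem}

We call the objects on the right \emph{coherent} $\Tw$-coalgebras. The theorem says that each of them comes from a strict coalgebra, and that the same is true of their morphisms and higher homotopies. It also says that an operad is quasi-isomorphic to a $\Tw$-coalgebra exactly when it is a derived quotient of some operad under $\cLinf$ by $\ell_0$ and $\ell_1$.

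Ordinary quasi-isomorphisms would be useless in $\cMult$, because $\cLinf$ is quasi-isomorphic to the trivial operad \cite[Thm.~5.7]{CL}. The usual remedy in curved homotopy theory is to add a filtration to the data \cite{BMDC,CCN}; none is needed here. For a large class of operads, our weak equivalences are just the quasi-isomorphisms modulo $\ell_0$ and $\ell_1$ (Lemma~\ref{lem:koszul}).

\subsection*{Flat connections}

The proof starts from an infinitesimal description of strict coalgebras. Let $x,y$ be variables of arity and degree zero, and put $\theta_x:=\ell_2(x,-)$.

\begin{definition}\label{def:conn}
A \emph{flat connection} on $\rP\in\Mult$ is a degree zero derivation $\nabla_x:\rP\to\rP\vee[x]$, linear in $x$, such that on $\rP$
\begin{enumerate}
\item[(F1)] $\nabla_x\ell_n=\ell_{n+1}(x,-)$ for $n\ge2$;
\item[(F2)] $[d,\nabla_x]=-\ad_{\theta_x}$;
\item[(F3)] $\nabla_x\nabla_y=\nabla_y\nabla_x$.
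\end{enumerate}
We write $\nabla_x\nu=(\nabla\nu)\circ_1x$, with $\nabla:\rP(n)\to\rP(n+1)$. The category of operads with a flat connection is denoted $\Conn$.
\end{definition}

\begin{theorem}\label{thm:conn}
The categories $\Conn$, $\Twist$ and $\Tw$-coalgebras are equivalent over $\Mult$, and are monadic over it. The coalgebra structure corresponding to $\nabla$ is
\[
\eta(\nu)=\exp(\nabla_\alpha)\,\nu=\sum_{k\ge0}\frac1{k!}(\nabla^k\nu)(\alpha^k,-).
\]
\end{theorem}

The equivalence between the last two categories is the theorem of \cite{LPS} quoted above. There the structure map is obtained recursively, and a closed formula is given for cobar constructions. The formula above holds in all cases.

\subsection*{Minimal models}

Theorem~\ref{thm:main} produces a strict structure on some model of an operad. One would like to have it on the minimal model $\rP_\infty$, since that is the model which defines homotopy $\rP$-algebras. This was known for $\Ger_\infty$ \cite[Thm.~4.12]{DW}, and for Koszul operads whose dual has a unital extension \cite[Sec.~4.5]{DSV}, \cite[Sec.~7.5]{LPS}. We show that it holds in general. An operad is called \emph{minimal} if it is free, as a graded operad, on generators of arity at least two whose differentials are decomposable \cite{Markl}.

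\begin{theorem}\label{thm:minimal}
Let $\Linf\to\rM$ be a morphism to a minimal operad. Suppose that $\rM$ is quasi-isomorphic to a $\Tw$-coalgebra $\rP$.
\begin{enumerate}
\item If $\ell_2\ne0$ in $\rM$, then $\rM$ itself has a $\Tw$-coalgebra structure, and there is a quasi-isomorphism of coalgebras $\rM\to\rP$. The operad $\rM$ is freely generated by the $\ell_n$ and the $\nabla^kw$, where $k\ge0$ and $w$ runs through some $\Sym$-submodule $W\subset\rM$.
\item If $\ell_2=0$ in $\rM$, then $\Linf\to\rM$ is homotopic to the morphism which kills all $\ell_n$. For that morphism, $\nabla=0$ makes $\rM$ a $\Tw$-coalgebra.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:derivation}
Let $\rP$ be an operad with zero differential, $\rP(0)=0$ and $\rP(1)=\kk$, and let $\Lie\to\rP$ have nonzero bracket. Let $\Linf\to\rP_\infty$ be any lift to the minimal model. Then $\rP_\infty$ is a $\Tw$-coalgebra if and only if the bracket is a derivation of all operations of $\rP$, that is, $\ad_{\theta_x}=0$ on $\rP$.
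\end{corollary}

We have not been able to extend Theorem~\ref{thm:minimal} to arbitrary cofibrant operads, because generators of arity $0$ and $1$ defeat the induction. The hypothesis on $\rM$ also cannot be replaced, for general operads, by the existence of a twisting rule: Section~\ref{sec:section} gives an operad whose counit has a section, but which is not quasi-isomorphic to any $\Tw$-coalgebra.

\subsection*{Homotopy fixed points}

An operad $\rP$ is a \emph{homotopy fixed point} if $\Tw(\rP)\to\rP$ is a quasi-isomorphism \cite{DW}. Let $\MC(\rP)$ be obtained from $\rP$ by adjoining $\alpha$ with $d\alpha=-\ell_0^\alpha$, without twisting the differential. Let $K(\rP)$ be the kernel of $\MC(\rP)\to\rP$. It depends only on the right $\Linf$-module underlying $\rP$.

\begin{theorem}\label{thm:fixed}
Let $\rP\in\Mult$.
\begin{enumerate}
\item $\rP$ is a homotopy fixed point if and only if it is quasi-isomorphic to a $\Tw$-coalgebra and $K(\rP)$ is acyclic. In that case the space of coherent $\Tw$-coalgebra structures on $\rP$ is contractible.
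\item If the bracket is a derivation of all operations of $H(\rP)$, and $H(\rP)$ is a free right $\Lie$-module, then $\rP$ is a homotopy fixed point.
\end{enumerate}
\end{theorem}

It is asserted in \cite[Thm.~1.8]{LPS} that a $\Tw$-coalgebra is a homotopy fixed point as soon as $\ell_2$ is not a right zero divisor in its homology. This is not correct. A counterexample is Getzler's gravity operad, with generators $m_k$ for $k\ge2$, whose status was left open in \cite[Sec.~8.5]{LPS}.

\begin{theorem}\label{thm:grav}
The operad $\Grav$ is a $\Tw$-coalgebra in which $\ell_2$ is not a right zero divisor. The map $\Tw(\Grav)\to\Grav$ is a quasi-isomorphism in every positive arity. In arity zero, $\Grav$ vanishes, while $H(\Tw(\Grav))$ has as a basis the classes $m_k(\alpha,\dots,\alpha)$ for $k\ge3$.
\end{theorem}

The fixed points which \cite{LPS} deduces from that criterion are all covered by Theorem~\ref{thm:fixed}(2), so those applications stand.

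\subsection*{Conventions}

We work over a field $\kk$ of characteristic zero, with homologically $\mathbb Z$-graded complexes. Operads are symmetric unless stated otherwise, may have operations of arity zero, and carry no filtration. They have an identity, as in \cite{DW}; for the other convention see Remark~\ref{rem:identity}. The trivial operad is $\rI$. The word ``graded'' means that differentials are ignored. Two objects of $\Mult$ are quasi-isomorphic if a zigzag of quasi-isomorphisms under $\Linf$ joins them.

We use shifted conventions. The operad $\cLinf$ is free on symmetric operations $\ell_n$ of degree $-1$, for $n\ge0$, with
\begin{equation}\label{eq:cL}
d\ell_n=-\sum_{p+q=n}\ \sum_{\sigma\in\mathrm{Sh}_{p,q}^{-1}}(\ell_{p+1}\circ_1\ell_q)^\sigma,
\end{equation}
and $\Linf=\cLinf/(\ell_0,\ell_1)$. For unary $m$ we put $\ad_m\nu=m\circ_1\nu-(-1)^{|m||\nu|}\sum_i\nu\circ_im$.

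The letters $x,y,\alpha$ denote variables of arity and degree zero. The completion of $\rP\vee[\alpha]$ is
\[
\rP[[\alpha]](n)=\prod_{k\ge0}\rP(k+n)_{\Sym_k},
\]
and $k$ is called the $\alpha$-degree. The derivations $d$ and $\nabla_x$ are extended by zero on variables. For $a$ of arity zero, $a\partial_x$ is the derivation of degree $|a|$ which sends $x$ to $a$ and kills $\rP$ and the other variables. We put $\nabla_a\nu:=(a\partial_x)\nabla_x\nu$.

\subsection*{Plan of the paper}

Section~\ref{sec:conn} treats strict coalgebras, and Section~\ref{sec:descent} proves Theorem~\ref{thm:main}. Minimal models are the subject of Section~\ref{sec:minimal}, and homotopy fixed points of Section~\ref{sec:fixed}. Section~\ref{sec:examples} contains the examples, including the gravity operad.

\section{Flat connections and the proof of Theorem \ref{thm:conn}}\label{sec:conn}

\subsection{The functor $\calT$}\label{sec:T}

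Let $\rQ\in\cMult$. We define $\calT(\rQ)$ to be $\rQ[[\alpha]]$ with the differential
\[
d_\calT:=d+\delta,\qquad \delta:=\ad_{\ell_1^\alpha}-\ell_0^\alpha\partial_\alpha .
\]
Let us recall why this works. The $\ell_n^\alpha$ satisfy \eqref{eq:cL} for $d$, and $(\ell_0^\alpha\partial_\alpha)\ell_n^\alpha=-\ell_{n+1}^\alpha\circ_1\ell_0^\alpha$ is the term with $q=0$. So $d-\ell_0^\alpha\partial_\alpha$ kills $\ell_0^\alpha$ and sends $\ell_1^\alpha$ to $-\ell_1^\alpha\circ\ell_1^\alpha$. It follows that
\begin{equation}\label{eq:square}
(d+\delta)^2=d^2 .
\end{equation}
This identity uses only \eqref{eq:cL}, and not the vanishing of $d^2$. For $n\ge2$, the derivation $\ad_{\ell_1^\alpha}$ cancels the terms of $d\ell_n^\alpha$ with $p=0$ or $q=1$. Hence $\ell_n\mapsto\ell_n^\alpha$ defines a morphism $\Linf\to\calT(\rQ)$.

By definition $\Tw(\rP)=\calT(\pi^!\rP)$, and we then write $d_\Tw$ for $d_\calT$. The counit is $\alpha\mapsto0$ and the comultiplication is $\alpha\mapsto\alpha+\alpha'$. In this case $\delta$ raises the $\alpha$-degree. Comparing the complete filtrations by $\alpha$-degree shows that $\Tw$ preserves quasi-isomorphisms \cite[Sec.~5]{DW}, and the same holds for $\MC$.

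\begin{lemma}\label{lem:Tconn}
The derivation $x\partial_\alpha$ is a flat connection on $\calT(\rQ)$.
\end{lemma}

\begin{proof}
Conditions (F1) and (F3) are clear. Both sides of (F2) are continuous derivations, so we check it on $\nu\in\rQ$ and on $\alpha$. With $\theta_x^\alpha=\ell_2^\alpha(x,-)$, we have
\begin{align*}
[d_\calT,x\partial_\alpha]\nu&=-(x\partial_\alpha)\ad_{\ell_1^\alpha}\nu=-\ad_{\theta_x^\alpha}\nu,\\
[d_\calT,x\partial_\alpha]\alpha&=-(x\partial_\alpha)\big(\ell_1^\alpha(\alpha)-\ell_0^\alpha\big)=-\theta_x^\alpha(\alpha).\qedhere
\end{align*}
\end{proof}

From now on we regard $\calT$ as a functor $\cMult\to\Conn$.

\subsection{Its left adjoint}

Let $\rP\in\Mult$, and let $\nabla_x$ be any degree zero derivation which is linear in $x$. Put $\calC(\rP):=\rP\vee[\ell_0]\vee[\ell_1]$. Define a derivation $D$ of $\calC(\rP)$ by \eqref{eq:cL} on $\ell_0$ and $\ell_1$, and by
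\begin{equation}\label{eq:D}
D\nu=d\nu+\nabla_{\ell_0}\nu-\ad_{\ell_1}\nu\qquad(\nu\in\rP).
\end{equation}

\begin{lemma}\label{lem:C}
$(\calC(\rP),D)$ is a dg operad under $\cLinf$ if and only if $\nabla$ is a flat connection. The functor $\rP\mapsto(\calC(\rP),\rP)$ is an equivalence $\Conn\to\Twist$.
\end{lemma}

\begin{proof}
Since $\nabla_{\ell_0}\ell_n=-(\nabla\ell_n)\circ_1\ell_0$, relation \eqref{eq:cL} for $n\ge2$ is equivalent to (F1). Assume that it holds. Then $D^2$ vanishes on $\ell_0$ and $\ell_1$. The derivation $D'=D+\ad_{\ell_1}$ kills $\ell_0$, equals $d+\nabla_{\ell_0}$ on $\rP$, and satisfies $D'^2=D^2-\ad_{\ell_2\circ_1\ell_0}$. So for $\nu\in\rP$,
\[
D^2\nu=-(\ell_0\partial_x)\big([d,\nabla_x]+\ad_{\theta_x}\big)\nu+\nabla_{\ell_0}^2\nu .
\]
The first term is linear in $\ell_0$, and it vanishes exactly when (F2) holds. The second is quadratic. It is obtained by inserting the odd element $\ell_0$ in both variables of $\nabla_x\nabla_y\nu$, so it vanishes exactly when (F3) holds.

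Condition (3) of Definition~\ref{def:twist} says precisely that the differential has the form \eqref{eq:D} on $\rP=\rQ_{0,0}$, for a unique $\nabla$. A map of such suboperads under $\Linf$ extends to a dg map if and only if it commutes with $d$ and $\nabla$. This gives the equivalence.
\end{proof}

Under this equivalence, the next adjunction is the composite of those in \cite[Secs.~2--3]{LPS}. We prove it directly because we need the formula.

\begin{lemma}\label{lem:adj}
The functor $\calC:\Conn\to\cMult$ is left adjoint to $\calT$. The adjoint of $f:\calC(\rP)\to\rQ$ is $f\circ\exp(\nabla_\alpha):\rP\to\calT(\rQ)$.
\end{lemma}

\begin{proof}
Call a map of graded $\Sym$-modules $g:\rP\to\rQ[[\alpha]]$, of any degree, \emph{horizontal} if $(x\partial_\alpha)g=g\nabla_x$. Setting $x=\alpha$ shows that its components in each $\alpha$-degree satisfy $kg_k=g_{k-1}\nabla_\alpha$. So a horizontal map is determined by $g_0$. By (F3), the horizontal maps of graded operads are thus exactly the maps $g=f\circ\exp(\nabla_\alpha)$, where $f:\rP\to\rQ$ is a map of graded operads.

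By (F1), we have $g(\ell_n)=\ell_n^\alpha$ for all $n\ge2$ if and only if $f(\ell_n)=\ell_n$ for all $n\ge2$. Assume this, and extend $f$ to $\calC(\rP)$ by fixing $\ell_0$ and $\ell_1$. Using (F2) in $\calT(\rQ)$ and in $\rP$, we get
\[
(x\partial_\alpha)(d_\calT g-gd)=d_\calT g\nabla_x+\ad_{\theta_x^\alpha}g-g\,(d\nabla_x+\ad_{\theta_x})=(d_\calT g-gd)\nabla_x .
\]
So $d_\calT g-gd$ is horizontal, and it vanishes if and only if its constant term does. On $\nu\in\rP$ that term is
\[
df\nu+\ad_{\ell_1}f\nu-f\nabla_{\ell_0}\nu-fd\nu=df\nu-fD\nu .
\]
Hence $g$ is a chain map if and only if $f$ is.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conn}}

Let $\nabla$ be a flat connection on $\rP$. Applying Lemma~\ref{lem:adj} to the projection $\calC(\rP)\to\pi^!\rP$ shows that $\eta=\exp(\nabla_\alpha)$ is a morphism $\rP\to\Tw(\rP)$ under $\Linf$. It is counital. It is coassociative because (F3) gives $\exp(\nabla_{\alpha+\alpha'})=\exp(\nabla_\alpha)\exp(\nabla_{\alpha'})$.

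Conversely, let $\eta=\eta_\alpha$ be a coalgebra structure, and let $\nabla_\alpha$ be its term of $\alpha$-degree one. This is a derivation. Conditions (F1) and (F2) are the terms of $\alpha$-degree one in the equations $\eta(\ell_n)=\ell_n^\alpha$ and $d_\Tw\eta=\eta d$. Coassociativity reads $\eta_{\alpha+\alpha'}=\eta_\alpha\eta_{\alpha'}$. Its bilinear part gives (F3). Its part linear in $\alpha'$ says that $\eta$ is horizontal, so $\eta=\exp(\nabla_\alpha)$. A morphism commutes with $\eta$ if and only if it commutes with $\nabla$. With Lemma~\ref{lem:C}, this proves the equivalences.

Finally, $\Mult$ and $\Conn$ are the categories of models of two finitary equational theories. Both have one sort for each arity and degree, and the second theory extends the first. So both categories are locally presentable, and the forgetful functor
\[
\calU:\Conn\to\Mult
\]
is monadic \cite[Ch.~3]{AR}. \qed

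\section{Descent and the proof of Theorem \ref{thm:main}}\label{sec:descent}

\subsection{Cancelling $\ell_0$ and $\ell_1$}

Killing $\alpha$, $\ell_0$ and $\ell_1$ defines a morphism $r:\calT(\rQ)\to\pi_!\rQ$ under $\Linf$. The following lemma places no bound on the number of $\ell_0$ in the differential.

\begin{lemma}\label{lem:koszul}
Suppose that $\rQ=\rQ_{0,0}\vee[\ell_0]\vee[\ell_1]$ as a graded operad, and that $d+\ad_{\ell_1}$ maps $\rQ_{0,0}$ into $\rQ_{0,0}+(\ell_0)$. Then $r$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We first cancel $\alpha$ against $\ell_0$. Let $J$ be the kernel of the map $\calT(\rQ)\to\rQ/(\ell_0)$ which kills both. It is a subcomplex, since
\[
d_\calT\alpha=-\ell_0+O(\alpha^2),\qquad d_\calT\ell_0=O(\alpha).
\]
Let $\iota$ be the continuous derivation which sends $\ell_0$ to $-\alpha$ and kills $\rQ_{0,0}$, $\ell_1$ and $\alpha$. Its image consists of terms containing $\alpha$. So the derivation $E=[d_\calT,\iota]$ satisfies
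\[
E(\alpha)=\alpha+O(\alpha^2),\qquad E(\ell_0)=\ell_0+O(\alpha),\qquad E(\nu)=O(\alpha)\quad(\nu\in\rQ_{0,0}\vee[\ell_1]).
\]
Thus $E=E_0+E'$, where $E_0$ counts the total number of $\alpha$ and $\ell_0$, and $E'$ raises the $\alpha$-degree. Now $J$ is the product of its components of fixed $\alpha$-degree, and $E_0$ is invertible on each of them. So $E$ is an automorphism of the complex $J$. It is null-homotopic, hence $J$ is acyclic.

The quotient $\calT(\rQ)/J$ is $\rQ_{0,0}\vee[\ell_1]$ with differential $d+\ad_{\ell_1}$. By hypothesis this differential preserves $\rQ_{0,0}$, and it sends $m=\ell_1$ to $m^2$. So the quotient is the coproduct of the dg operad $\rP=\pi_!\rQ$ with the dg algebra $\kk[m]$, where $dm=m^2$. Write its differential as $d_\rP+d_m$. We must show that the part $J'$ of positive degree in $m$ is acyclic. We may assume $\rP\ne0$.

Choose a graded complement $\bar\rP$ to $\kk\cdot\id$ in $\rP$. The coproduct is a direct sum over trees whose vertices are labelled alternately by $\bar\rP$ and by $m\kk[m]$, and $d_m$ acts only on labels of the second kind. The complex $m\kk[m]$ is acyclic, since $dm^j=m^{j+1}$ for odd $j$. By the K\"unneth formula and Maschke's theorem, $J'$ is acyclic for $d_m$. A cycle of $J'$ for $d_\rP+d_m$ is a finite sum, and its component of top degree in $m$ is a $d_m$-cycle, hence a $d_m$-boundary. Subtracting a boundary therefore lowers the top degree. By induction the cycle is a boundary.
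\end{proof}

\begin{corollary}\label{cor:unit}
For every $\rP\in\Conn$, the unit $\rP\to\calT\calC(\rP)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
The unit is $\exp(\nabla_\alpha)$, which is a section of $r$.
\end{proof}

\subsection{Model structures}

We use Quillen's path object argument \cite[Secs.~2.5--2.6]{BM} in the following form. Let $G$ be a right adjoint from a locally presentable category to sequences of chain complexes. Suppose that the diagonal of each object factors as $X\to X'\to X\times X$, where $G$ takes the first map to a quasi-isomorphism and the second to a surjection. Then there is a combinatorial model structure in which $f$ is a weak equivalence, or a fibration, exactly when $G(f)$ is a quasi-isomorphism, or a surjection. All objects are fibrant.

For $\Mult$ and $\Conn$, let $G$ be the underlying sequence of complexes. For $\cMult$, let $G(\rQ)$ be the underlying sequence of $\calT(\rQ)$; this is a right adjoint by Lemma~\ref{lem:adj}. Note that $\calT(f)$ is surjective if and only if $f$ is.

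In all three cases take $X'=X\otimes\kk[t,dt]$, with constant $\ell_n$, and with the connection $\nabla\otimes1$ in the case of $\Conn$. The conditions are clear in the first two cases. In the third, the differential of $\calT(\rQ\otimes\kk[t,dt])$ is $d_\calT\otimes1+1\otimes d$. So the contraction of $\kk[t,dt]$ onto $\kk$, applied in each $\alpha$-degree, contracts this complex onto $\calT(\rQ)$. We thus obtain all three model structures.

\subsection{Proof of Theorem \ref{thm:main}}

We identify $\Twist$ with $\Conn$, so that forgetting $\rQ_{0,0}$ is the functor $\calC$. By construction $\calT$ creates fibrations and weak equivalences, and by Corollary~\ref{cor:unit} the unit is always a weak equivalence. So $\calC\dashv\calT$ is a Quillen equivalence, in which both functors preserve all weak equivalences. This proves (1).

The functor $\calU$ has a left adjoint, and it preserves fibrations and weak equivalences, so it is right Quillen. Its right adjoint, the cofree coalgebra functor $\Tw=\calT\pi^!$, also preserves surjections and quasi-isomorphisms. So $\calU$ is left Quillen as well, and $\pi^!$ is right Quillen. Since $\pi_!\calC=\calU$ and $\calT$ is inverse to $\calC$ after localization, we get $\mathbb L\pi_!\simeq\calU\calT$. It remains to show that
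\[
\calU:\Conn\loc\to\Mult\loc
\]
is monadic and comonadic, and to identify the comonad.

Both $\infty$-categories are presentable \cite[Prop.~1.3.4.22]{HA}. Quillen adjunctions induce adjunctions between localizations \cite{MG}, so this functor has both adjoints. It therefore preserves all small limits and colimits. It is conservative, because $\calU$ creates weak equivalences. By the Barr--Beck--Lurie theorem \cite[Thm.~4.7.3.5]{HA} and its dual, a conservative functor between presentable $\infty$-categories which has both adjoints is monadic and comonadic.

Finally, both functors in the adjunction $\calU\dashv\Tw$ preserve all weak equivalences. So the derived adjunction and its comonad are obtained by localizing the strict ones, and the comonad is $\Tw$. \qed

\begin{remark}\label{rem:identity}
The operads of \cite{LPS} have no identity. Such operads are the same as operads over $\rI$, and their $\Tw$-coalgebras are the coalgebras over $\Tw(\rI)=\calT(\rI)$. Since all objects are fibrant, the Quillen equivalence passes to these slice categories. The forgetful functor between the slices is still a conservative left adjoint which preserves cosimplicial limits, so it is still comonadic. Only monadicity is lost.
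\end{remark}

\subsection{Nonsymmetric case}

Replace $\ell_n$ by the generator $\mu_n$ of $\mathrm{cA}_\infty$, and $\ell_n^\alpha$ by the sum over all insertions of copies of $\alpha$. Replace $\ell_{n+1}\circ_1a$ by $\sum_i\mu_{n+1}\circ_ia$ for $a$ of arity zero, so that $\theta_x=\mu_2(x,-)+\mu_2(-,x)$. The map $\nabla$ now has $n+1$ components in arity $n$, one for each position of $x$. The arguments of Sections~\ref{sec:conn} and~\ref{sec:descent} only manipulate derivations in free variables, and they apply unchanged.

\section{Minimal models and the proof of Theorem \ref{thm:minimal}}\label{sec:minimal}

We build a resolution inside $\Conn$ by attaching cells. The point is that its underlying operad turns out to be minimal.

\subsection{Cells}

Let $\rN\in\Conn$, let $W$ be a graded $\Sym_n$-module, and let $z:W\to\rN(n)$ be an equivariant map of degree $-1$ with values in cycles. Let $\rN\langle W\rangle$ be the object of $\Conn$ obtained by freely adjoining $W$ in arity $n$, subject to $dw=z(w)$. It exists because $\Conn$ is equational. Let $W_k$ be the $\Sym_{k+n}$-module induced from $\Sym_k\times\Sym_n$, where $\Sym_k$ acts trivially on $W$. Write $w_k\in W_k$ for the copy of $w$.

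\begin{lemma}\label{lem:cell}
As a graded operad, $\rN\langle W\rangle$ is freely generated over $\rN$ by $\bigoplus_{k\ge0}W_k$, with $w_k=\nabla^kw$.
\end{lemma}

\begin{proof}
By the adjunction $\calU\dashv\Tw$, a morphism $\calU\rN\langle W\rangle\to\rP$ under $\Linf$ consists of a morphism $f:\rN\to\rP$ under $\Linf$ and an equivariant degree zero map $W\to\Tw(\rP)(n)$, $w\mapsto\tilde w$, such that
\[
d_\Tw\tilde w=\Tw(f)\,\eta z(w).
\]
Each $\tilde w$ is uniquely of the form $\sum_k\tilde w_k(\alpha^k,-)/k!$, with $\tilde w_k$ symmetric in its first $k$ inputs.

Let $\rN'$ be the graded operad freely generated over $\rN$ by the $W_k$, and put $w^\alpha=\sum_kw_k(\alpha^k,-)/k!$. Extend $d$ to a derivation of $\rN'$ by requiring $dw^\alpha=\eta z(w)-\delta w^\alpha$ in each $\alpha$-degree. By \eqref{eq:square},
\[
d^2w^\alpha=(d+\delta)\,\eta z(w)=\eta\,dz(w)=0 .
\]
So $\rN'$ is a dg operad, and it corepresents the same functor as $\calU\rN\langle W\rangle$. Under the resulting isomorphism, the identity corresponds to $\tilde w=\eta(w)$ on one side and to $\tilde w=w^\alpha$ on the other. Hence $w_k=\nabla^kw$.
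\end{proof}

The operad $\Linf$, with $\nabla\ell_n=\ell_{n+1}$, is the initial object of $\Conn$. The next lemma is the key step. The operators in its proof resemble those of an $\mathrm{FI}\sharp$-module in the sense of \cite{CEF}.

\begin{lemma}\label{lem:key}
Let $n\ge3$. Suppose that $\rN$ is obtained from $\Linf$ by successively attaching cells $W(2),\dots,W(n-1)$, with $W(j)$ in arity $j$, along maps with decomposable values. Then $\rN$ is minimal, and every cycle in $\rN(n)$ is decomposable.
\end{lemma}

\begin{proof}
We label inputs by finite sets, so that $\nabla_y$ creates an input labelled $y$. For a set $B$, write $\nabla_B=\prod_{y\in B}\nabla_y$; by (F3) the order is irrelevant. By Lemma~\ref{lem:cell}, $\rN$ is free on the $\ell_j$ and on
\begin{equation}\label{eq:V}
V(S)=\bigoplus_{A\subset S}\nabla_{S\setminus A}W(A).
\end{equation}
Since $\nabla_y$ sends generators to generators, it preserves the number of vertices of a tree. By (F2) we have $d\nabla_y=\nabla_yd-\ad_{\theta_y}$, so by induction all generators have decomposable differential. Thus $\rN$ is minimal, and the quadratic part $d_2$ of $d$ satisfies
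\begin{equation}\label{eq:d2}
d_2\nabla_yv=\nabla_yd_2v-\ad_{\theta_y}v .
\end{equation}

For $v\in V(S)$ and $x\in S$, define $\beta_xv\in V(S\setminus x)$ as follows: $\ell_2(x,\beta_xv)$ is the component of $d_2v$ along the trees $\ell_2(x,v')$ with $v'\in V(S\setminus x)$. We claim that for $y\notin S$ and $x\in S$,
\begin{equation}\label{eq:weyl}
\beta_y\nabla_yv=-v,\qquad\beta_x\nabla_yv=\nabla_y\beta_xv .
\end{equation}
Indeed, in $\nabla_yd_2v$ the input $y$ is attached to one of two vertices. If it is attached to the root, the root acquires arity at least three, and the tree does not contribute. The other terms contribute $\nabla_y\beta_xv$ to the second formula and nothing to the first. The remaining part of \eqref{eq:d2} is $-\ell_2(y,v)$ plus trees whose root is $v\in V$. This proves \eqref{eq:weyl}.

Now let $|S|=n$, and take a cycle in $\rN(S)$. Since no cells were attached in arity $n$, its linear part is
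\[
c\,\ell_n+v,\qquad v=\sum_{A\subsetneq S}\nabla_{S\setminus A}w_A,\quad w_A\in W(A).
\]
This linear part is killed by $d_2$. As $d_2\ell_n$ has no vertex in $V$, we get $\beta_xv=0$ for all $x$.

Suppose $v\ne0$. Choose $A$ maximal for inclusion with $w_A\ne0$, and choose $x\in S\setminus A$. By \eqref{eq:weyl},
\[
\beta_xv=-\sum_{B\not\ni x}\nabla_{S\setminus(B\cup x)}w_B+\sum_{B\ni x}\nabla_{S\setminus B}\,\beta_xw_B .
\]
In the decomposition \eqref{eq:V} of $V(S\setminus x)$, the term of the second sum indexed by $B$ lies in the summands indexed by subsets of $B\setminus x$. By maximality of $A$, no such term contributes to the summand indexed by $A$. The component of $\beta_xv$ in that summand is therefore $-\nabla_{S\setminus(A\cup x)}w_A\ne0$, a contradiction. So $v=0$. Since $d_2\ell_n\ne0$ for $n\ge3$, also $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal}(1)}

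We have $H(\rP)(0)=0$ and $H(\rP)(1)=\kk\cdot\id$, and $\ell_2$ is not a boundary in $\rP$. We construct morphisms $f:\rN_n\to\rP$ in $\Conn$ which are quasi-isomorphisms in arities at most $n$. We start with $\rN_1=\Linf$.

Given $\rN_{n-1}$, let $W(n)$ be the homology of the mapping cone of $\rN_{n-1}(n)\to\rP(n)$. Choose representatives equivariantly. This gives cycles $z(w)\in\rN_{n-1}(n)$ and elements $p(w)\in\rP(n)$ with $dp(w)=fz(w)$. Put $\rN_n=\rN_{n-1}\langle W(n)\rangle$, and extend $f$ by $w\mapsto p(w)$.

By Lemma~\ref{lem:cell}, nothing changes in arities below $n$, and $\rN_n(n)=\rN_{n-1}(n)\oplus W(n)$. So $f$ becomes a quasi-isomorphism in arity $n$. The attaching map has decomposable values. For $n\ge3$ this is Lemma~\ref{lem:key}. For $n=2$, the cycle $z(w)$ is a multiple of $\ell_2$ which bounds in $\rP$, so it is zero.

The union $\rN$ of the $\rN_n$ is thus a minimal operad with a flat connection. It has generators of the stated form, and $\rN\to\rP$ is a quasi-isomorphism of coalgebras.

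It remains to compare $\rN$ with $\rM$. The object $\calU\rN$ is cofibrant in $\Mult$, being built from $\Linf$ by attaching generators in order of arity. Since $\rM$ is fibrant, there is a quasi-isomorphism $\rN\to\rM$ under $\Linf$. A quasi-isomorphism between minimal operads is an isomorphism. Indeed, if it is bijective in arities below $n$, it is bijective on the decomposables of arity $n$. By the five lemma it is then a quasi-isomorphism on the indecomposables of arity $n$, where the differential vanishes. So we may transport the structure from $\rN$ to $\rM$. \qed

\subsection{Proof of Theorem \ref{thm:minimal}(2)}

Morphisms $\Linf\to\rM$ are the Maurer--Cartan elements of the complete convolution Lie algebra $\prod_{n\ge2}\rM(n)^{\Sym_n}$ \cite[Sec.~2]{DW}. Gauge equivalent morphisms are the two ends of a morphism $\Linf\to\rM\otimes\kk[t,dt]$. So they are homotopic, and they define quasi-isomorphic objects of $\Mult$.

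Let $\psi$ be gauge equivalent to the given morphism, with $\psi(\ell_j)=0$ for $j<n$, where $n\ge3$. In $\rP$ the bracket $\ell_2$ is a boundary, so $\ell_2^\alpha=\eta(\ell_2)$ is a boundary in $\Tw(\rP)$. It is therefore a boundary in $\Tw(\rM,\psi)$. In this operad $\delta$ raises the $\alpha$-degree by at least $n-1$, and
\[
\ell_2^\alpha=\frac1{(n-2)!}\,\psi(\ell_n)(\alpha^{n-2},-,-)+O(\alpha^{n-1}).
\]
Comparing terms of $\alpha$-degree $n-2$ and symmetrizing, we find $\psi(\ell_n)=db$ with $b\in\rM(n)^{\Sym_n}$. The gauge action of $\pm b$ kills $\psi(\ell_n)$ and changes nothing in lower arity. The product of these transformations over all $n$ converges, and it takes the given morphism to the one which kills all $\ell_n$. \qed

\section{Homotopy fixed points of $\Tw$}\label{sec:fixed}

We use the following observation of \cite[Cor.~5.7]{LPS}.

\begin{lemma}\label{lem:MC}
If $\rP$ is a $\Tw$-coalgebra, the map $\MC(\rP)\to\Tw(\rP)$ given by $\eta$ on $\rP$ and by $\alpha\mapsto-\alpha$ is an isomorphism over $\rP$.
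\end{lemma}

\begin{proof}
It is invertible, because it is $\pm1$ on the associated graded for the $\alpha$-degree. It commutes with the differentials on $\rP$. The binomial formula gives $\sum_{k\ge0}(-1)^k\ell_k^\alpha(\alpha^k)/k!=0$. Hence $d\alpha=-\ell_0^\alpha$ is sent to $\ell_0^\alpha-\ell_1^\alpha(\alpha)=d_\Tw(-\alpha)$.
\end{proof}

The complex $K$ is defined for any graded right $\Lie$-module $X$. In arity $n$ it is
\begin{equation}\label{eq:K}
X(n+1)\longrightarrow X(n+2)_{\Sym_2}\longrightarrow X(n+3)_{\Sym_3}\longrightarrow\cdots,
\end{equation}
with differential induced by $d\alpha=-\frac12\ell_2(\alpha,\alpha)$. The functor $K$ is exact.

\begin{lemma}\label{lem:free}
If $X=Y\circ\Lie$ is a free right $\Lie$-module, then \eqref{eq:K} is exact for every $n$.
\end{lemma}

\begin{proof}
Adjoining $\alpha$ to $X$ gives $Y\circ(\Lie\vee[\alpha])$. By the K\"unneth formula it suffices to show that the homology of $\Lie\vee[\alpha]$ lies in $\alpha$-degree zero.

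Pass to unshifted conventions. In arity $n$ we then have the part, multilinear in the $y_i$, of the free Lie algebra on $y_1,\dots,y_n$ and an odd element $\alpha$. By the Poincar\'e--Birkhoff--Witt theorem, this complex is a direct summand of the corresponding part of the free associative algebra. The latter is $\kk[\Sym_n]\otimes\kk[\alpha]^{\otimes(n+1)}$ with $d\alpha=-\alpha^2$, and $\kk[\alpha]$ has homology $\kk$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

(1) A homotopy fixed point $\rP$ is quasi-isomorphic to the coalgebra $\Tw(\rP)$. Being a homotopy fixed point and having acyclic $K$ are both invariant under quasi-isomorphism. For a coalgebra they are equivalent, by Lemma~\ref{lem:MC}.

Let $X$ be a coherent coalgebra such that $\calU X$ is a homotopy fixed point. After applying $\calU$, the unit $X\to\Tw(\calU X)$ becomes a section of the counit. So the unit is an equivalence, and
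\[
\mathrm{Map}(Y,X)\simeq\mathrm{Map}(\calU Y,\calU X)
\]
for every coherent coalgebra $Y$. Thus $\calU$ is fully faithful on such $X$. Every homotopy fixed point is in its essential image, so its fibre over a homotopy fixed point is contractible.

(2) Filter the kernel of $\Tw(\rP)\to\rP$ by $\alpha$-degree. The $E^1$ page is the kernel of $\Tw(H(\rP))\to H(\rP)$, for the induced map $\Lie\to H(\rP)$. By hypothesis $\nabla=0$ is a flat connection on $H(\rP)$. So Lemma~\ref{lem:MC} identifies this page with $K(H(\rP))$, preserving the $\alpha$-degree. By Lemma~\ref{lem:free} we have $E^2=0$. A complete and exhaustively filtered complex with a vanishing page is acyclic \cite[Thm.~5.5.11]{Weibel}. \qed

\begin{remark}
The equivalence of mapping spaces above extends \cite[Thm.~10.1]{DW}, which deforms a single morphism to a morphism of coalgebras. Freeness as a right $\Lie$-module is the Poincar\'e--Birkhoff--Witt property of \cite{DT}. It holds for the associative operad and for the operads $\rP\circ\Lie$ given by a distributive law, so part (2) recovers the fixed points found in \cite[Sec.~5]{DW}.
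\end{remark}

\begin{remark}\label{rem:gap}
The first map of \eqref{eq:K} is $\nu\mapsto\pm\frac12\nu\circ_1\ell_2$. So, for zero differential, the condition on zero divisors in \cite[Thm.~1.8]{LPS} is exactness of \eqref{eq:K} at the first place only. The proof of \cite[Prop.~6.2]{LPS} passes from a relation for $(\nu\circ_1\ell_2)(\alpha^{k+1},-)$ to the same relation for $\nu\circ_1\ell_2$. But the former only concerns the symmetrization in $k+1$ inputs, as the Jacobi identity $(\ell_2\circ_1\ell_2)(\alpha^3)=0$ shows.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Operads with zero differential}

We prove Corollary~\ref{cor:derivation}. If $\ad_{\theta_x}=0$ on $\rP$, then $\nabla=0$ is a flat connection on $\rP$; compare \cite[Prop.~5.29]{DSV}. Theorem~\ref{thm:minimal}(1) then applies to $\rP_\infty$. Conversely, if $\rP_\infty$ has a flat connection, then $\ad_{\theta_x}$ is null-homotopic by (F2). So it vanishes on $H(\rP_\infty)=\rP$. \qed

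\subsection{Dependence on the model}\label{sec:model}

Let $\rP=\rI\oplus\kk b\oplus\kk\,db$, where $b$ is a symmetric ternary operation of degree zero and all composites of $b$ and $db$ vanish. Send $\ell_3$ to $db$ and the other $\ell_n$ to zero. Then $\rP$ is quasi-isomorphic to the $\Tw$-coalgebra $\rI$. It is not a $\Tw$-coalgebra, since (F1) would give $\ell_3=\nabla\ell_2=0$.

\subsection{A twisting which cannot be made coassociative}\label{sec:section}

\begin{prop}
There is a seven-dimensional $\rP\in\Mult$ such that $\Tw(\rP)\to\rP$ has a section under $\Linf$, but $\rP$ is not quasi-isomorphic to any $\Tw$-coalgebra.
\end{prop}

\begin{proof}
Take a symmetric binary generator $\ell$ of degree $-1$. Take also three generators of degree $1$: an antisymmetric binary $F$, a unary $h$ and a nullary $e$. Let all composites of three or more generators vanish. Let all composites of two generators vanish, except for $\ell\circ_ie$, $F\circ_ie$ and $h\circ h$, and impose
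\[
F\circ_2e=-h\circ h .
\]
The resulting operad $\rP$ has basis $\id,e,h,\ell,F,\ell\circ_1e,h\circ h$. Put $dh=-\ell\circ_1e$, and let the other generators be cycles. Send $\ell_2$ to $\ell$ and the other $\ell_n$ to zero.

Define $s:\rP\to\Tw(\rP)$ by
\[
s(e)=e+h(\alpha),\qquad s(h)=h+F(\alpha,-),\qquad s(F)=F,\qquad s(\ell)=\ell .
\]
These formulas preserve the number of generators. On a composite of two generators, the terms containing $\alpha$ vanish one by one, except in $s(h\circ e)=h(h(\alpha))+F(\alpha,e)$, where they cancel. So $s$ respects the relations. Since $\delta$ inserts a copy of $\ell$, its only nonzero contribution on the four elements displayed is $\delta e=\ell(\alpha,e)$. This cancels $d(h(\alpha))$. Hence $s$ is a chain map, and it is the required section.

For any $\rN\in\Conn$ and $a,b\in\rN(0)$, condition (F2) gives
\[
d(\nabla_ab)=\nabla_{da}b+(-1)^{|a|}\nabla_adb-\ell_2(a,b).
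\]
The last term is graded symmetric. So $\{a,b\}=\nabla_ab-(-1)^{|a||b|}\nabla_ba$ induces a degree zero bracket on $H(\rN)(0)$, which is natural in $\rN\in\Conn$.

Suppose that $\rP$ is quasi-isomorphic to a coalgebra $\rN$. Then $H(\rN)(0)$ is spanned by one class of degree $1$, whose bracket with itself vanishes for degree reasons. The map $\eta:\rN\to\Tw(\rN)$ is a morphism of coalgebras and is injective on homology. Moreover $\Tw(\rN)$ and $\Tw(\rP)$ are joined by quasi-isomorphisms of coalgebras. So $H_1(\Tw(\rP))(0)$ contains a nonzero class whose bracket with itself vanishes.

But $\Tw(\rP)(0)$ is spanned by $e$ and $h(\alpha)$ in degree $1$, is spanned by $h(h(\alpha))$ in degree $2$, and is zero in degree $3$. The cycles of degree $1$ are the multiples of $\sigma=e+h(\alpha)$. Finally
\[
\{\sigma,\sigma\}=2(\sigma\partial_\alpha)\sigma=-2h(h(\alpha))
\]
is not a boundary. This is a contradiction.
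\end{proof}

\subsection{The gravity operad}

Let $\Ger=\Com\circ\Lie$, with bracket $\ell_2$ of degree $-1$ and product of degree $-2$; any other even degree would do for the argument. Let $\Delta$ be the derivation of the operad $\Ger$ which sends the product to $\ell_2$ and kills $\ell_2$. We use two results of Getzler \cite[Sec.~4]{Getzler}. First, $\ker\Delta=\operatorname{im}\Delta$ in arities at least two. Second, $\Grav$ is the suboperad $\ker\Delta$, with generators $m_k=\Delta(x_1\cdots x_k)$.

\begin{proof}[Proof of Theorem \ref{thm:grav}]
The bracket is a derivation of all operations of $\Ger$, hence of $\Grav$. So $\nabla=0$ makes $\Grav$ a $\Tw$-coalgebra. By Lemma~\ref{lem:free} and Remark~\ref{rem:gap}, $\ell_2$ is not a right zero divisor in $\Ger$, hence not in $\Grav$. By Lemma~\ref{lem:MC}, it remains to compute the homology of $K(\Grav)$.

Let $S_j\subset\Ger$ be spanned by the products of $j$ Lie words. This is a free right $\Lie$-module, and $\Delta:S_j\to S_{j-1}$ is a map of right $\Lie$-modules for $j\ge2$. Let $Z_j$ be its kernel. Put $Z_0=\rI$, with the bracket acting by zero, and let $Z_1$ be the kernel of $S_1=\Lie\to\rI$. By Getzler's results we have exact sequences
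\[
0\to Z_j\to S_j\to Z_{j-1}\to0\quad(j\ge1),\qquad\text{and}\qquad\Grav=\Lie\oplus\bigoplus_{j\ge2}Z_j .
\]
The complexes $K(S_j)$ are acyclic by Lemma~\ref{lem:free}. So the connecting maps are isomorphisms $H(K(Z_{j-1}))\to H(K(Z_j))$, which preserve the arity and raise the $\alpha$-degree by one.

Now $K(Z_0)=\kk\alpha$ lies in arity zero. Hence $H(K(Z_j))$ is one-dimensional, of arity zero and $\alpha$-degree $j+1$. In the free Gerstenhaber algebra on $\alpha$ we have
\[
d(\alpha^j)=-\frac j2\,\ell_2(\alpha,\alpha)\,\alpha^{j-1},\qquad
\Delta(\alpha^{j+1})=\binom{j+1}2\,\ell_2(\alpha,\alpha)\,\alpha^{j-1}.
\]
By induction on $j$, the generator of $H(K(Z_j))$ is therefore $\Delta(\alpha^{j+1})=m_{j+1}(\alpha,\dots,\alpha)$. Since $K(\Lie)$ is acyclic, summing over $j\ge2$ gives the result.
\end{proof}

The first class can be seen by hand. The only operation of $\Grav(2)$ is the bracket, and $\ell_2(\alpha,\alpha)$ is closed by the Jacobi identity. So the nonzero cycle $m_3(\alpha,\alpha,\alpha)$ cannot be a boundary. In $\Tw(\Ger)$ it bounds a multiple of $\alpha^2$, but the product does not belong to $\Grav$.

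\end{document}
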